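\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\Cl}{\C l}
\newcommand{\Sz}{\mathsf{S}}
\newcommand{\az}{\mathsf{a}}
\newcommand{\ol}{\overline}
\newcommand{\ug}{\underline{\g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Asp}{\mathsf{A}^{\on{spin}}}

\begin{document}
\sloppy
\title[Spinor modules without compactness assumptions]{Spinor modules for Hamiltonian loop group spaces without compactness assumptions}
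\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides, Meinrenken and Song constructed an equivariant spinor bundle for Hamiltonian $LG$-spaces with $G$ compact and with proper moment map. We allow any Lie group $G$ with an invariant metric of any signature, and assume nothing about the moment map. We prove that the tangent bundle always has a strongly symplectic completion, depending only on the symplectic form. The completion always has a spinor bundle that is equivariant for the loops based in a given compact subgroup. For $G$ connected semisimple with finite center, an $LG$-equivariant spinor bundle exists if and only if $G$ acts properly on the quotient by based loops. When this quotient is finite-dimensional, we give a necessary and sufficient condition for every $G$, and we obtain a twisted $\Spin_c$-structure whose twist is the difference of the contributions from the positive and negative directions of the metric.
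\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a Lie group whose Lie algebra $\g$ carries an invariant non-degenerate symmetric bilinear form $\cdot$, called the \emph{metric}. The group need not be compact or connected, and the metric may be indefinite. Fix $s>\frac12$, and let $LG$ be the group of loops of Sobolev class $s$. On the space $\A$ of connections over $S^1$ of class $s-1$, it acts by
\[ \lambda.\mu=\Ad_\lambda\mu-\partial\lambda\,\lambda^{-1}.\]
By a \emph{Hamiltonian $LG$-space} we mean a Hilbert manifold $\M$ with a smooth $LG$-action, an invariant weakly symplectic form $\omega$, and a smooth equivariant map $\Phi\colon\M\to\A$ such that $\iota(\xi_\M)\omega=-d\la\Phi,\xi\ra$ for $\xi\in L\g$. The based loop group $\Omega G$ acts freely, and
\[ M=\M/\Omega G\]
is a $G$-manifold with an equivariant map $\Phi_M\colon M\to G$. We say that $\M$ has \emph{finite type} if $\dim M<\infty$. In this case $M$ is the associated quasi-Hamiltonian space \cite{AMM,CGM}.

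Suppose for a moment that $G$ is compact and connected, the metric is positive, and $\Phi$ is proper, so that $M$ is compact. Loizides, Meinrenken and Song \cite[Theorem 4.2]{LMS} proved that $\omega$ becomes strongly symplectic when $T\M$ is completed to Sobolev class $\frac12$ along the orbits, and that this completion has a distinguished polarization containing an invariant compatible complex structure. For simply connected $G$, they derived from the resulting spinor bundle a twisted $\Spin_c$-structure on $M$ \cite[Theorem 5.4]{LMS}. Their work underlies the index theory of \cite{LS,Lo}, where the moment map is again proper and the group compact. Their proofs rest on finite-dimensional cross-sections with compact stabilizers, which do not exist in general.

In this paper we determine what remains true without these assumptions. The completion turns out to require neither a group action nor a moment map.

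\begin{theorem}\label{th:A}
The tangent bundle of every weakly symplectic Hilbert manifold $(\M,\omega)$ has a completion $\ol T\M$, determined by $\omega$ alone, which is a topological Hilbert bundle on which $\omega$ is strongly symplectic. All symplectomorphisms act on it. If $\M$ is a Hamiltonian $LG$-space of finite type, then $\ol T\M$ is a smooth $LG$-equivariant bundle, and coincides with the Sobolev $\frac12$ completion along the orbits.
\end{theorem}

The action map $\xi\mapsto\xi_\M$ extends to a map $\az\colon\ol L\g\to\ol T_m\M$ on loops of class $\frac12$. The polarization of \cite{LMS} consists of the complex structures $J$ with $J\az\sim\az J_0$, where $J_0=\partial/|\partial|$ and $\sim$ is equality modulo Hilbert--Schmidt operators. Unless the metric is positive, no compatible $J$ has this property (Remark \ref{rem:J0}), so a different polarization is needed. Let $\X$ be the manifold of involutions $\theta$ of the vector space $\g$ for which $\theta X\cdot Y$ is a Euclidean inner product. A \emph{Cartan field} is a smooth map $\Theta\colon\M\to L\X$ to the loops of class $s$ in $\X$. We say that $J$ has \emph{type $\Theta$} if
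\[ J\az\sim\az\,\Theta J_0 .\]
For a positive metric, the only Cartan field is $\Theta=1$. To describe how much equivariance is possible, we put
\[ \G_H=\{\lambda\in LG|\ \lambda(0)\in H\}\]
for a closed subgroup $H\subseteq G$. This group has finite codimension in $\G_G=LG$.

\begin{theorem}\label{th:B}
Let $\M$ be any Hamiltonian $LG$-space, and $H\subseteq G$ a closed subgroup.
\begin{enumerate}
\item[(a)] Suppose $H$ acts properly on $M$, as it does if $H$ is compact. Then $\G_H$-equivariant Cartan fields exist. For each such $\Theta$, the bundle $\ol T\M$ has a $\G_H$-invariant compatible complex structure of type $\Theta$, unique up to homotopy, and hence a $\G_H$-equivariant spinor bundle $\Sz_{\ol T\M}$.
\item[(b)] Suppose $\Ad\colon H\to\on{GL}(\g)$ is a proper map. If $\ol T\M$ has a $\G_H$-invariant Riemannian metric, or a $\G_H$-invariant compatible polarization, then $H$ acts properly on $M$.
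\end{enumerate}
\end{theorem}

Thus for compact $G$, every Hamiltonian $LG$-space has an $LG$-equivariant spinor bundle. For $G$ connected semisimple with finite center, it has one if and only if $G$ acts properly on $M$. In finite type there is an exact criterion for every group. Here $H$ acts on the vector bundle $M\times\g$ diagonally, and all structures are smooth.

\begin{theorem}\label{th:C}
Let $\M$ have finite type, and let $H\subseteq G$ be any closed subgroup.
\begin{enumerate}
\item[(a)] $\ol T\M$ has a $\G_H$-invariant compatible polarization if and only if $M\times\g$ has an $H$-invariant Riemannian metric. In this case $\G_H$-equivariant Cartan fields exist, and for each such $\Theta$ the compatible complex structures of type $\Theta$ form an invariant polarization.
\item[(b)] $\ol T\M$ has a $\G_H$-invariant compatible complex structure if and only if both $M\times\g$ and $TM$ have $H$-invariant Riemannian metrics. In this case each of the polarizations from {\rm(a)} contains an invariant one, unique up to homotopy within the polarization.
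\end{enumerate}
\end{theorem}

Under the conditions of (b) there is an $H$-equivariant map $\theta\colon M\to\X$, and the spinor bundle descends to $M$ up to a twist. Let $G_0$ be the identity component of $G$.

\begin{theorem}\label{th:D}
There is a $G$-equivariant graded Dixmier--Douady bundle $\Asp\to G_0\times\X$ with the following property. If $\M$ has finite type and satisfies the conditions of Theorem \ref{th:C}{\rm(b)}, then $\Sz_{\ol T\M}$ induces an $H$-equivariant Morita isomorphism
\[ \Cl(TM)\dashrightarrow(\Phi_M,\theta)^*\Asp .\]
Up to homotopy, it is independent of $\theta$ and of the complex structure.
\end{theorem}

Over a compact connected subgroup preserving a splitting $\g=\g_+\oplus\g_-$ into definite subspaces, $\Asp$ is the spin twist of $\g_+$ times the opposite of the spin twist of $\g_-$. An analogous difference appears in the level shift found by Bar-Natan and Witten \cite{BW} for Chern--Simons theory with non-compact gauge group. Twisted $\Spin_c$-structures on $M$ can also be obtained from the Dirac-geometric construction of Alekseev and Meinrenken \cite{AM}, and Fok and Mathai \cite{FM} quantize quasi-Hamiltonian spaces induced from a maximal compact subgroup. The content of Theorem \ref{th:D} is the descent from $\M$ and the description of the twist; we do not compare it with those constructions.

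The completion of a single weakly symplectic space with a fixed inner product goes back to Chernoff and Marsden \cite{CM}, and has a counterpart in the theory of Kre\u{\i}n spaces \cite{CG}. We make it canonical by classical interpolation \cite{BL}. The descent argument follows the plan of \cite{LMS}. Cross-sections are replaced by explicit equivariant operators on the loop algebra, and the converse statements come from the high-frequency behavior of an invariant metric. We do not treat twisted loop groups, or the abelianization of \cite{LMS}. When $\M$ has infinite type and $\Ad|_H$ is not proper, we obtain only the sufficient condition of Theorem \ref{th:B}(a).

Section \ref{sec:compl} constructs the completion, and Section \ref{sec:ham} describes it for Hamiltonian loop group spaces. Existence of invariant complex structures is proved in Section \ref{sec:spin}, the converse statements in Section \ref{sec:obs}, and Theorem \ref{th:D} in Section \ref{sec:twist}. The examples in Section \ref{sec:ex} show that the remaining hypotheses are needed: outside finite type, there may be no natural polarization and no smooth structure on $\ol T\M$. Three technical lemmas are proved in the appendices.

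\section{Symplectic completions in infinite dimensions}\label{sec:compl}
\subsection{Notation}
Hilbert spaces are separable, and manifolds are separable, metrizable and modeled on real Hilbert spaces. For \emph{smooth} Hilbert bundles, transition functions and smooth bundle maps are smooth in the operator norm. For \emph{topological} Hilbert bundles, they are only continuous on total spaces; equivalently, they are strongly continuous and locally bounded. A \emph{Riemannian metric} on a bundle is a continuous family of inner products that is locally uniformly equivalent to a constant one. We will use the following consequence of the triangle inequality.
\begin{itemize}
\item[$(*)$] Let $\phi$ be a locally bounded family of operators between two Hilbert bundles. If $\phi\circ\sigma$ is continuous for a set of continuous local sections $\sigma$ whose values are dense in every fiber, then $\phi$ is continuous.
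\end{itemize}

For bundle maps or bilinear forms, $A\sim A'$ means that $A-A'$ is Hilbert--Schmidt on each fiber. When the bundles and maps are smooth, we also require $A-A'$ to be smooth in the Hilbert--Schmidt norm. This relation is compatible with composition. A smooth map factoring through a bundle of finite rank is $\sim0$.

\subsection{Weakly symplectic Hilbert spaces}
Let $V$ be a Hilbert space with norm $\|\cdot\|$. Consider a second norm $|v|=\|Pv\|$, where $P$ is bounded, non-negative and injective. We call $\|v\|_\#=\|P^{1/2}v\|$ the \emph{geometric mean} of the two norms. The following is a standard interpolation inequality \cite{BL}.

\begin{lemma}\label{lem:mean}
Let $\phi\colon V\to V'$ be a linear map between two such spaces. If $\|\phi v\|\le C\|v\|$ and $|\phi v|\le C|v|$ for all $v$, then $\|\phi v\|_\#\le C\|v\|_\#$.
\end{lemma}
\begin{proof}
By the spectral theorem,
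\[ \inf_{v=v_0+v_1}\big(\|v_0\|^2+\tau^{-2}|v_1|^2\big)=\big(P^2(P^2+\tau^2)^{-1}v,v\big).\]
The integral of the right side over $0<\tau<\infty$ is $\frac\pi2\|v\|_\#^2$. The left side is monotone in both norms.
\end{proof}

Now let $\omega$ be a bounded weakly symplectic form on $V$. Given an inner product $g$ defining the topology, write $\omega(v,w)=g(Av,w)$. The operator $A$ is skew-adjoint and injective, so in its polar decomposition $A=J_g|A|$ the factor $J_g$ is an orthogonal complex structure commuting with $|A|$. Put
\[ \ol g(v,w)=g(|A|v,w)=\omega(v,J_gw).\]

\begin{proposition}\label{prop:linear}
The completion $\ol V$ of $V$ for $\ol g$ does not depend on $g$. More precisely, if $C^{-1}g\le g'\le Cg$, then $C^{-1}\ol g\le\ol{g'}\le C\ol g$. The form $\omega$ extends to a strongly symplectic form on $\ol V$, and $J_g$ extends to a compatible complex structure.
\end{proposition}
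\begin{proof}
The norm of $\ol g$ is the geometric mean of $\|v\|$ and $\|Av\|$, and the latter is the dual norm of $\omega(v,\cdot)\in V^*$. So the inequalities follow from Lemma \ref{lem:mean}. The rest holds because $J_g$ preserves $\ol g$, and $\omega=\ol g(J_g\cdot,\cdot)$.
\end{proof}

\subsection{The completed tangent bundle}
For a weakly symplectic manifold $\M$, let $\ol T\M$ be the union of the completed tangent spaces. A \emph{compatible complex structure} on $\ol T\M$ is a continuous endomorphism $J$ with $J^2=-1$ such that $g_J=\omega(\cdot,J\cdot)$ is a Riemannian metric. A \emph{compatible polarization} is a $\sim$-equivalence class of such $J$.

\begin{theorem}\label{th:bundle}
$\ol T\M$ is a topological Hilbert bundle, on which $\omega$ is continuous and locally uniformly non-degenerate. Symplectomorphisms extend to bundle automorphisms, and smooth symplectic group actions extend to continuous actions. Every smooth Riemannian metric $g$ on $\M$ determines a compatible complex structure $J_g$ on $\ol T\M$, invariant under all symplectic isometries.
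\end{theorem}
\begin{proof}
In a chart with a constant inner product, the operators $A_x$ and $|A_x|^{1/2}$ depend norm-continuously on $x$. The latter has dense range, and so extends to an isometry of $\ol T_x\M$ onto the model space. We take these isometries as local trivializations. Continuous sections of $T\M$ are continuous in each of them, and have dense values. The transition maps are locally bounded by Proposition \ref{prop:linear}, hence continuous by $(*)$. The same argument applies to symplectomorphisms and to group actions.

For a smooth metric $g$, the identity $J_g|A|=A$ and $(*)$ show that $J_g$ is continuous on $T\M$. A second application of $(*)$ shows that it is continuous on $\ol T\M$. In particular, in the trivializations above, $\omega$ is represented by the strongly continuous family of orthogonal operators $A_x|A_x|^{-1}$. This proves the assertions about $\omega$. Finally, $\omega(\cdot,J_g\cdot)=\ol g$ is a Riemannian metric by Proposition \ref{prop:linear}.
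\end{proof}

\subsection{Compatible complex structures}
A compatible $J$ defines the \emph{spinor bundle}
\[ \Cl(\ol T\M)\circlearrowright\Sz_{\ol T\M}=\ol{\wedge(\ol T\M)^+},\]
where $(\ol T\M)^+$ is the $\sqrt{-1}$-eigenspace of $J$ in the complexification. This is a continuous field of graded Hilbert spaces, and is a locally trivial bundle if $\ol T\M$ and $J$ are smooth. Every symmetry of $(\omega,J)$ acts on it. We will produce complex structures by the following variant of \cite[Theorem 2.6]{LMS}.

\begin{lemma}\label{lem:polar}
Let $B$ be a continuous endomorphism of $\ol T\M$ such that $g=\omega(\cdot,B\cdot)$ is a Riemannian metric. Then $J=B(-B^2)^{-1/2}$ is a compatible complex structure, which is smooth if $\ol T\M$, $\omega$ and $B$ are. If $\phi$ is a bundle map into $\ol T\M$ with $B\phi\sim\phi I$, where $I^2\sim-1$, then $J\phi\sim\phi I$.
\end{lemma}
\begin{proof}
The operator $B$ is $g$-skew-adjoint, and $B^{\pm1}$ are locally bounded. Locally, the spectrum of $-B^2$ therefore lies in a fixed compact subinterval of $(0,\infty)$. Thus $J$ is a locally uniform limit of polynomials in $B$, and is continuous. In the smooth case, smoothness follows from the holomorphic functional calculus. We have $J^2=-1$ and $g_J=g(\cdot,(-B^2)^{-1/2}\cdot)$. Finally,
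\[ J-B=B\,\psi(-B^2)(1+B^2),\qquad\psi(x)=\frac{x^{-1/2}-1}{1-x},\]
where $\psi$ is holomorphic in the right half plane, and $(1+B^2)\phi\sim\phi(1+I^2)\sim0$.
\end{proof}

Given compatible $J$ and $J'$, we may apply the lemma to $B=(1-\tau)J+\tau J'$ for $0\le\tau\le1$. The result is a homotopy from $J$ to $J'$. It is invariant under their common symmetries, and it preserves a relation $J\phi\sim\phi I\sim J'\phi$. This will give the uniqueness statements in Theorems \ref{th:B} and \ref{th:C}.

\section{Hamiltonian loop group spaces}\label{sec:ham}
\subsection{The space of connections}
Write $S^1=\R/\Z$, and identify $1$-forms with functions by means of $dt$. Let $\Lambda=(1-\partial^2)^{1/2}$. Let $L_r\g$ be the loops of class $r$, with the norm $\|\xi\|_r=\|\Lambda^r\xi\|_{L^2}$ given by an auxiliary Euclidean structure on $\g$. Thus
\[ L\g=L_s\g,\qquad\A=L_{s-1}\g,\qquad\ol L\g=L_{1/2}\g,\qquad\mathbf L\g=L_0\g.\]
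The pairing $\la\nu,\xi\ra=\int\nu\cdot\xi\,dt$ identifies $L_{-r}\g$ with the dual of $L_r\g$. Functions of class $s$ are bounded multipliers of $L_r\g$ for $|r|\le s$. The generating vector fields on $\A$ are $\xi_\A|_\mu=\partial_\mu\xi=\partial\xi+[\mu,\xi]$. The operator $J_0=\partial/|\partial|$ is taken to be zero on constants. The next two lemmas are of a standard kind; see Appendix \ref{app:sob}.

\begin{lemma}\label{lem:HS}
Let $\nu$ and $f$ be $\on{End}(\g)$-valued loops of classes $s-1$ and $s$. The operators
\[ \nu\colon\ol L\g\to L_{-1/2}\g,\qquad[\Lambda^{1/2},f]\colon\ol L\g\to\mathbf L\g,\qquad[J_0,f]\colon L_r\g\to L_r\g\quad(r=0,\tfrac12)\]
are Hilbert--Schmidt, with Hilbert--Schmidt norms bounded by constant multiples of $\|\nu\|_{s-1}$, respectively $\|f\|_s$.
\end{lemma}

In particular, $\partial_\mu\sim\partial\sim\Lambda J_0$ as maps $\ol L\g\to L_{-1/2}\g$.

\begin{lemma}\label{lem:hol}
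For $\mu\in\A$ there is a unique path $\gamma_\mu\colon\R\to G$, locally of class $s$, with $\gamma_\mu(0)=e$ and $\gamma_\mu^{-1}\partial\gamma_\mu=\mu$. On compact intervals it depends smoothly on $\mu$. One has
\begin{equation}\label{eq:gauge}
\gamma_{\lambda.\mu}=\lambda(0)\,\gamma_\mu\,\lambda^{-1},\qquad\partial_\mu\xi=\Ad_{\gamma_\mu}^{-1}\partial(\Ad_{\gamma_\mu}\xi),
\end{equation}
and the holonomy $\mu\mapsto\gamma_\mu(1)$ is a principal $\Omega G$-bundle $\A\to G_0$.
\end{lemma}

\subsection{The quotient by based loops}
Let $\M$ be a Hamiltonian $LG$-space. For $m\in\M$ we write $\mu=\Phi(m)$ and $\gamma_m=\gamma_\mu$. Local trivializations of $\A\to G_0$ pull back under $\Phi$, and show that $q\colon\M\to M$ is a principal $\Omega G$-bundle over a manifold. We have $q(\lambda.m)=\lambda(0).q(m)$ and $\Phi_M(q(m))=\gamma_m(1)$. So $\G_H$-equivariant bundles over $\M$ correspond to $H$-equivariant bundles over $M$. We write $\ug=q^*(M\times\g)$; on this bundle, $\lambda$ acts by $\Ad_{\lambda(0)}$. On the trivial bundles with fiber $L_r\g$, it acts by $\Ad_\lambda$.

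Properness is understood in the sense of Palais \cite{Pa}. That is, $M$ is covered by open sets $U$ such that every point of $M$ has a neighborhood $V$ for which $\{k\in H|\ k.U\cap V\ne\emptyset\}$ is relatively compact. In finite dimensions this is the usual notion. Palais' averaging argument, recalled in Appendix \ref{app:av}, gives:

\begin{lemma}\label{lem:av}
If $H$ acts properly on $M$, then every smooth $H$-equivariant Hilbert bundle over $M$ has a smooth invariant Riemannian metric.
\end{lemma}

\subsection{The orbit directions}
The following result completes the proof of Theorem \ref{th:A}.

\begin{proposition}\label{prop:orbit}
The action map and $T\Phi$ extend to continuous equivariant bundle maps
\[ \az\colon\M\times\ol L\g\to\ol T\M,\qquad D\colon\ol T\M\to\M\times L_{-1/2}\g,\]
with $\la Dv,\xi\ra=\omega(v,\az\xi)$ and $D\az=\partial_\mu$. If $\M$ has finite type, then $(v,\xi)\mapsto v+\az\xi$ induces an isomorphism
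\begin{equation}\label{eq:pushout}
\ol T\M\cong(T\M\times\ol L\g)\big/\{(\xi_\M,-\xi)|\ \xi\in L\g\}.
\end{equation}
In this case $\ol T\M$ is a smooth bundle, and $\omega,\az,D$ and the $LG$-action are smooth. Locally there is a smooth map $b$ with $b\az\sim1$ and $\az b\sim1$.
\end{proposition}
\begin{proof}
The moment map condition reads $\omega(v,\xi_\M)=\la T\Phi(v),\xi\ra$. Locally on $\M$, it gives
\[ \|\xi_\M\|\le C\|\xi\|_s,\qquad\|\omega(\xi_\M,\cdot)\|\le C\|\xi\|_{1-s}.\]
The geometric mean of $\|\cdot\|_s$ and $\|\cdot\|_{1-s}$ is $\|\cdot\|_{1/2}$. By Lemma \ref{lem:mean} and $(*)$, the action map has a continuous extension $\az$. Define $D$ by $\la Dv,\xi\ra=\omega(v,\az\xi)$. It is locally bounded and extends $T\Phi$, so it is continuous. Equivariance and $D\az=\partial_\mu$ follow by density.

Now assume finite type. Let $\Pi$ be the projection onto the Fourier modes $|n|>N$, and $F_r=\Pi L_r\g$. For $r=s$ and $r=\frac12$, the operator $\ad_\mu\colon L_r\g\to L_{r-1}\g$ depends norm-continuously on $\mu$. It is compact, since this is so for smooth $\mu$. Hence, for $N$ large, $\Pi\partial_\mu\colon F_r\to F_{r-1}$ is invertible for both values of $r$, on a neighborhood of a given point of $\M$. Put
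\[ b=(\Pi\partial_\mu)^{-1}\Pi D\colon\ol T\M\to F_{1/2}.\]
Then $b\az=1$ on $F_{1/2}$, and $b$ maps $T\M$ smoothly to $F_s$. So $T\M=\az(F_s)\oplus W$, with the smooth subbundle $W=T\M\cap\ker b$. The rank of $W$ is finite, because $\ker Tq\subseteq\az(L\g)$ has finite codimension. By density, the projection $1-\az b$ maps all of $\ol T\M$ onto $W$. This gives a local isomorphism of topological bundles
\[ F_{1/2}\oplus W\to\ol T\M,\qquad(\xi,w)\mapsto\az\xi+w,\]
which we use to define a smooth structure.

For any of these local smooth structures, the map $\epsilon(v,\xi)=v+\az\xi$ on $T\M\times\ol L\g$ is smooth, and has the smooth right inverse $\az\xi+w\mapsto(w,\xi)$. So a map defined on $\ol T\M$ is smooth as soon as its composition with $\epsilon$ is. It follows that the local smooth structures agree, and that $\omega,\az,D$ and the action are smooth. If $\epsilon(v,\xi)=0$, then $\partial_\mu\xi=-T\Phi(v)\in L_{s-1}\g$. The invertibility of $\Pi\partial_\mu$ for both values of $r$ then gives $\xi\in L\g$, proving \eqref{eq:pushout}. Finally, $1-\az b$ factors through $W$, and $1-b\az$ factors through $1-\Pi$.
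\end{proof}

The right side of \eqref{eq:pushout} is the completion of \cite{LMS}.

\subsection{Relation with the tangent bundle of $M$}
Define an equivariant map $R\colon\M\times\ol L\g\to\ug$ by $R\xi=\int_0^1\Ad_{\gamma_m(t)}\xi(t)\,dt$.

\begin{proposition}\label{prop:exact}
If $\M$ has finite type, there is an exact sequence of smooth $LG$-equivariant bundles
\begin{equation}\label{eq:exact}
0\to\M\times\ol L\g\xrightarrow{(\az,R)}\ol T\M\oplus\ug\xrightarrow{\ \pi\ }q^*TM\to0.
\end{equation}
\end{proposition}
\begin{proof}
If $\az\xi=0$ then $\partial_\mu\xi=0$. By \eqref{eq:gauge}, $\Ad_{\gamma_m}\xi$ is then constant, equal to $R\xi$. So $(\az,R)$ is injective.

For $(v,X)\in T_m\M\oplus\g$, let $w\colon[0,1]\to\g$ be the path of class $s$ with
\[ \partial w=\Ad_{\gamma_m}T\Phi(v),\qquad\int_0^1w\,dt=X.\]
Put $\pi(v,X)=Tq(v)-w(0)_M$. This map is smooth and equivariant. It is onto, since $X$ may be chosen so that $w(0)=0$. For $(v,X)=(\az\xi,R\xi)$ with $\xi\in L\g$, we have $w=\Ad_{\gamma_m}\xi$ and $Tq(v)=\xi(0)_M$, so $\pi(v,X)=0$. Conversely, suppose $\pi(v,X)=0$. Subtracting a pair $(\az\xi,R\xi)$, we may assume $w(0)=0$. Then $Tq(v)=0$, so $v=\az\eta$ with $\eta(0)=0$. It follows that $w=\Ad_{\gamma_m}\eta$ and $X=R\eta$.

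This proves exactness before completion. By \eqref{eq:pushout}, the formula $\pi(v+\az\xi,X)=\pi(v,X-R\xi)$ defines a smooth extension of $\pi$, whose kernel is the image of $\ol L\g$.
\end{proof}

\section{The spinor bundle for a Hamiltonian $LG$-space}\label{sec:spin}
In this section, invariance and equivariance on $\M$ refer to $\G_H$.

\subsection{Cartan fields}
For $\theta\in\X$ write $h_\theta(X,Y)=\theta X\cdot Y$. Conversely, given a Euclidean inner product $h$ on $\g$, write $X\cdot Y=h(SX,Y)$ and put $\theta(h)=S|S|^{-1}\in\X$. The map $h\mapsto\theta(h)$ is smooth, it is equivariant under the orthogonal group of the metric, and $\theta(h_\theta)=\theta$. Since inner products form a convex set, any two equivariant Cartan fields are equivariantly homotopic. The same holds for equivariant maps $M\to\X$.

Fix a non-negative $\rho\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\rho(t+j)=1$. For $\mu\in\A$ and $\theta\in\X$, define a loop in $\X$ by
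\begin{equation}\label{eq:Theta}
\Theta(\mu,\theta)(t)=\theta\Big(\sum_{j\in\Z}\rho(t+j)\,\Ad_{\gamma_\mu(t+j)}^*h_\theta\Big).
\end{equation}
By \eqref{eq:gauge}, this is a smooth $LG$-equivariant map $\A\times\X\to L\X$, where $\lambda$ acts on $\X$ through $\lambda(0)$. If $\gamma_\mu$ takes values in the stabilizer of $\theta$, then $\Theta(\mu,\theta)$ is the constant loop $\theta$.

\begin{lemma}\label{lem:cartan}
The following are equivalent: {\rm(i)} $M\times\g$ has a smooth $H$-invariant Riemannian metric; {\rm(ii)} there is a smooth $H$-equivariant map $\theta\colon M\to\X$; {\rm(iii)} there is an equivariant Cartan field.
\end{lemma}
\begin{proof}
An invariant metric $h$ gives the map $x\mapsto\theta(h_x)$. A map $\theta$ as in (ii) gives the Cartan field $\Theta_m=\Theta(\Phi(m),\theta(q(m)))$. An equivariant Cartan field gives the invariant metric
\[ h_{q(m)}(X,X)=\int_0^1h_{\Theta_m(t)}\big(\Ad_{\gamma_m(t)}^{-1}X,\,\Ad_{\gamma_m(t)}^{-1}X\big)\,dt.\qedhere\]
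\end{proof}

\subsection{Invariant metrics on the loop algebra}
An equivariant Cartan field defines an invariant Riemannian metric $\la\Theta\xi,\zeta\ra$ on $\M\times\mathbf L\g$. To transfer it to $\ol L\g$, we need an equivariant substitute for $\Lambda^{1/2}$. In \cite{LMS} this is a function of $\partial_\mu$, which in our setting need not be skew-adjoint for any inner product. We use parallel transport and cut-off functions instead.

\begin{lemma}\label{lem:T}
For every equivariant Cartan field $\Theta$, there is a smooth equivariant isomorphism $\mathsf T\colon\M\times\ol L\g\to\M\times\mathbf L\g$ with $\mathsf T\sim\Lambda^{1/2}$.
\end{lemma}
\begin{proof}
Let $h$ be the invariant metric on $M\times\g$ from Lemma \ref{lem:cartan}. For $t\in\R$, let $u_m(t)$ be the isometric factor in the polar decomposition of
\[ \Ad_{\gamma_m(t)}\colon(\g,h_{\Theta_m(t)})\to(\g,h_{q(m)}).\]
It is locally of class $s$ in $t$ and smooth in $m$, and $u_{\lambda.m}=\Ad_{\lambda(0)}u_m\Ad_\lambda^{-1}$. Fix smooth functions $\chi_1,\chi_2$, supported in $(0,1)$ and $(\frac12,\frac32)$, whose periodic extensions satisfy $\chi_1^2+\chi_2^2=1$. Let $f_j$ be the periodic extension of $\chi_ju_m$, and $f_j^*$ its pointwise adjoint for the two inner products above. Then $\sum_jf_j^*f_j=1$. Put
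\[ \mathsf T=\sum_jf_j^*\,\Lambda^{1/2}f_j.\]
This is equivariant, since the constant matrix $\Ad_{\lambda(0)}$ commutes with $\Lambda^{1/2}$. By Lemma \ref{lem:HS} we have $\mathsf T\sim\Lambda^{1/2}$, so $\mathsf T$ is Fredholm of index zero. It is injective, because $\Lambda^{1/2}\ge1$ gives
\[ \la\Theta\mathsf T\xi,\xi\ra=\sum_j\int h(\Lambda^{1/2}f_j\xi,f_j\xi)\,dt\ge\sum_j\int h(f_j\xi,f_j\xi)\,dt=\la\Theta\xi,\xi\ra.\qedhere\]
\end{proof}

Define an isomorphism $Q\colon\ol L\g\to L_{-1/2}\g$, depending on $m$, by $\la Q\xi,\zeta\ra=\la\Theta\mathsf T\xi,\mathsf T\zeta\ra$. This is a smooth invariant Riemannian metric on $\M\times\ol L\g$. Lemma \ref{lem:HS} gives $Q\sim\Lambda^{1/2}\Theta\Lambda^{1/2}\sim\Lambda\Theta$, and therefore
\begin{equation}\label{eq:I}
I:=Q^{-1}\partial_\mu\sim\Theta J_0,\qquad I^2\sim-1.
\end{equation}

\subsection{Construction of complex structures}
\begin{proposition}\label{prop:type}
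Let $\Theta$ be an equivariant Cartan field. If $\ol T\M$ has an invariant compatible complex structure $J'$, then it has one of type $\Theta$. If $\M$ has finite type and $J'$ is smooth, the new structure is smooth.
\end{proposition}
\begin{proof}
Put $B_0=\az Q^{-1}D$. The form $\omega(v,B_0v')=\la Dv,Q^{-1}Dv'\ra$ is symmetric, so $\omega(B_0v,v')=-\omega(v,B_0v')$. Let
\[ E=1+B_0^2,\qquad B=B_0+EJ'E.\]
These are continuous equivariant endomorphisms, and
\[ \omega(v,Bv')=\la Dv,Q^{-1}Dv'\ra+g_{J'}(Ev,Ev').\]
This is a Riemannian metric, since the identity $v=Ev-B_0\az Q^{-1}Dv$ bounds $\|v\|$ locally by a multiple of $\|Ev\|+\|Dv\|_{-1/2}$. We have $B_0\az=\az I$, so $E\az=\az(1+I^2)\sim0$ and $B\az\sim\az I$. By Lemma \ref{lem:polar} and \eqref{eq:I}, $B(-B^2)^{-1/2}$ has type $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}{\rm(a)}]
Apply Lemma \ref{lem:av} to $M\times\g$ and to $T\M/\Omega G$. The first metric gives a Cartan field by Lemma \ref{lem:cartan}. The second gives an invariant compatible complex structure by Theorem \ref{th:bundle}. Now use Proposition \ref{prop:type}. Uniqueness follows from the homotopy described after Lemma \ref{lem:polar}.
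\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}, except for necessity]
We begin with (b). Let $\Theta$ be an equivariant Cartan field, choose an invariant metric on $TM$, and define a smooth invariant form on $\ol T\M$ by
\[ g(v,v)=|\pi(v,0)|^2+\la Dv,Q^{-1}Dv\ra.\]
Suppose $g(v,v)=0$. By \eqref{eq:exact}, $v=\az\xi$ with $R\xi=0$. Also $\partial_\mu\xi=Dv=0$, so $\Ad_{\gamma_m}\xi=R\xi=0$ and $v=0$. Since $\az$ and $D\az$ are Fredholm, so is $D$. Hence $g$ is a Riemannian metric. Lemma \ref{lem:polar} and Proposition \ref{prop:type} now give a smooth invariant $J$ of type $\Theta$, unique up to homotopy as before.

For (a), apply what was just proved to the trivial subgroup, for which invariant metrics always exist. We find that smooth compatible complex structures of type $\Theta$ exist. If $J$ and $J'$ are two of them, then locally $J-J'\sim(J-J')\az b\sim0$. So they form a polarization. It is invariant under $\G_H$, because $\Theta$ is equivariant and $[J_0,\Ad_\lambda]\sim0$.
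\end{proof}

\begin{remark}
In the setting of \cite{LMS}, the polarization is defined by $\partial_\mu/|\partial_\mu|$. For constant $\mu$ this differs from $J_0$ by an operator of finite rank, and every $\mu$ is gauge equivalent to a constant one. So their polarization is that of type $\Theta=1$, and \cite[Theorem 4.2]{LMS} is a special case of Theorems \ref{th:A} and \ref{th:C}.
\end{remark}

\section{Obstructions to equivariance}\label{sec:obs}
\subsection{The symbol of a metric}
We test bilinear forms on rapidly oscillating loops, as one does to recover the symbol of a pseudo-differential operator. For $\xi\in\ol L\g$ and $k\ge1$, put
\[ \xi_k(t)=(\pi k)^{-1/2}\cos(2\pi kt)\,\xi(t).\]
In terms of Fourier coefficients, one sees that $\|\xi_k\|_{1/2}\le C\|\xi\|_{1/2}$ with $C$ independent of $k$. Moreover,
\begin{equation}\label{eq:osc}
\|\xi_k\|_{1/2}\to\|\xi\|_0,\qquad\xi_k\to0\ \text{ weakly in }\ol L\g.
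\end{equation}
Indeed, this is immediate for trigonometric polynomials, and follows in general by density. Fix a free ultrafilter on $\mathbb N$. For a bounded bilinear form $\beta$ on $\ol L\g$, let $\sigma(\beta)(\xi,\zeta)$ be the limit of $\beta(\xi_k,\zeta_k)$ along the ultrafilter. By \eqref{eq:osc}, $\sigma$ is a bounded linear map to the bounded forms on $\mathbf L\g$, and it vanishes on compact forms. It commutes with pull-back by $\Ad_\lambda$, since $(\Ad_\lambda\xi)_k=\Ad_\lambda\xi_k$.

\begin{proposition}\label{prop:symbol}
Let $g$ be a Riemannian metric on $\ol T\M$ such that $\lambda^*g-g$ is compact on every fiber, for all $\lambda\in\G_H$. Then $M\times\g$ has an $H$-invariant family of inner products $h_x$ that is locally uniformly equivalent to a constant one. If $\M$ has finite type and $g$ is smooth, then $h$ is smooth.
\end{proposition}
\begin{proof}
Put $\sigma_m=\sigma(\az^*g_m)$. By the assumption on $g$, this is a $\G_H$-invariant family of symmetric forms on $\mathbf L\g$. It is locally bounded, since $\az$ is. For a lower bound, the local boundedness of $D$ gives
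\[ \|\az\xi_k\|\ge c\,\|D\az\xi_k\|_{-1/2}=c\,\|\partial_\mu\xi_k\|_{-1/2},\]
with $c>0$ locally constant. Since $\partial_\mu-\Lambda J_0$ is compact, the right side tends to $c\|\xi\|_0$. So $\sigma_m$ is locally uniformly equivalent to the $L^2$ inner product.

For $X\in\g$, the restriction of $\Ad_{\gamma_m}^{-1}X$ to $[0,1]$ is an element $X^m\in\mathbf L\g$. By \eqref{eq:gauge}, $(\Ad_{\lambda(0)}X)^{\lambda.m}=\Ad_\lambda X^m$. Hence
\[ h_{q(m)}(X,Y)=\sigma_m(X^m,Y^m)\]
is well defined and $H$-invariant, with the required bounds. If $\az^*g$ is smooth, then so is $h$, because $\sigma$ is bounded and linear.
\end{proof}

\subsection{The converse statements}
If $J$ lies in an invariant compatible polarization, then $g_J$ satisfies the hypothesis of Proposition \ref{prop:symbol}.

\begin{proof}[Proof of Theorem \ref{th:B}{\rm(b)}]
In both cases Proposition \ref{prop:symbol} applies. Let $U,V\subseteq M$ be open sets on which $h$ is uniformly equivalent to a fixed inner product. If $k\in H$ and $k.U\cap V\neq\emptyset$, then the invariance of $h$ bounds $\|\Ad_k\|$ and $\|\Ad_k^{-1}\|$ by a constant depending only on $U$ and $V$. Since $\Ad|_H$ is proper, such $k$ lie in a compact set.
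\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{th:C}]
For (a), this is Proposition \ref{prop:symbol}. If $J$ itself is invariant, then $g_J\oplus h$ is an invariant metric on $\ol T\M\oplus\ug$. By \eqref{eq:exact}, it induces an invariant quotient metric on $q^*TM$, hence an $H$-invariant metric on $TM$.
\end{proof}

\begin{remark}\label{rem:J0}
Suppose $J$ is compatible and $J\az\sim\az J_0$ at some point. Then $\az^*g_J$ differs from $\la\Lambda\cdot,\cdot\ra$ by a compact form, so $\sigma(\az^*g_J)=\la\cdot,\cdot\ra$. Since this form is positive, the metric on $\g$ is positive definite.
\end{remark}

\section{The twisted $\Spin_c$-structure}\label{sec:twist}
\subsection{The twist}
Fix $\theta_0\in\X$, with eigenspaces $\g_\pm$. Let $O$ be the orthogonal group of the metric, and $O_0=\on O(\g_+)\times\on O(\g_-)$, so that $\X=O/O_0$. Give $\mathsf H=\mathbf L\g\oplus\g$ the inner product defined by $h_{\theta_0}$. Let $j$ be the complex structure $(X,Y)\mapsto(-Y,X)$ on $\g\oplus\g$. Identifying the first copy with the constant loops, we obtain an orthogonal complex structure $J_{\mathsf H}=\theta_0(J_0+j)$ on $\mathsf H$. Let $\Sz_{\mathsf H}$ be its spinor module.

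We use the Shale--Stinespring theory in the following form; see \cite[Chapter 3]{PR}, \cite[Chapter 12]{PS} and \cite[Theorem 2.2, Proposition 2.3]{LMS}.
\begin{enumerate}
\item[(S1)] The group of orthogonal operators $k$ with $[k,J_{\mathsf H}]\sim0$ acts projectively on $\Sz_{\mathsf H}$, implementing its action on $\Cl(\mathsf H)$.
\item[(S2)] Let $V$ be a Euclidean space of finite even dimension, and $J'\sim0\oplus J_{\mathsf H}$ an orthogonal complex structure on $V\oplus\mathsf H$. Then $\Sz_V=\on{Hom}_{\Cl(\mathsf H)}(\Sz_{\mathsf H},\Sz_{J'})$ is a graded spinor module over $\Cl(V)$, and $\Sz_{J'}\cong\Sz_V\otimes\Sz_{\mathsf H}$.
\end{enumerate}
Both constructions are continuous when $[k,J_{\mathsf H}]$ and $J'-J_{\mathsf H}$ are given the Hilbert--Schmidt norm. The parity assumption in (S2) is automatic, since the dimension mod $2$ of the kernel of a real skew-adjoint Fredholm operator is unchanged by compact skew-adjoint perturbations.

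By Lemma \ref{lem:HS} and (S1), the group $\Gamma=LO_0\times O_0$ acts on the graded algebra of compact operators $\mathbb K(\Sz_{\mathsf H})$. Let $\mathcal R\to\A\times\X$ be the bundle whose fiber at $(\mu,\theta)$ consists of the \emph{frames}
\[ (u,u_0)\in LO\times O,\qquad u\theta_0u^{-1}=\Theta(\mu,\theta),\qquad u_0\theta_0u_0^{-1}=\theta.\]
It has a smooth section, since $O\to\X$ does. It is an $LG$-equivariant principal $\Gamma$-bundle, where $\lambda$ acts by left multiplication by $(\Ad_\lambda,\Ad_{\lambda(0)})$. We define
\[ \Asp=\big(\mathcal R\times_\Gamma\mathbb K(\Sz_{\mathsf H})^{\on{op}}\big)\big/\Omega G\ \longrightarrow\ G_0\times\X.\]
This bundle is equivariant for $G=LG/\Omega G$.

\subsection{Descent of the spinor bundle}
\begin{proof}[Proof of Theorem \ref{th:D}]
Let $\theta\colon M\to\X$ be equivariant, and put $\Theta_m=\Theta(\Phi(m),\theta(q(m)))$. By Theorem \ref{th:C}, there is a smooth invariant compatible $J$ of type $\Theta$. The bundle
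\[ \mathcal V=\ol T\M\oplus\ug\oplus\ug\]
has the invariant metric $g_J\oplus h_\theta\oplus h_\theta$ and the invariant orthogonal complex structure $J\oplus j$. Its spinor bundle $\Sz_{\mathcal V}=\Sz_{\ol T\M}\otimes\wedge\ug^\C$ is $\G_H$-equivariant.

Split the sequence \eqref{eq:exact} orthogonally. This gives an invariant metric on $TM$ and an invariant metric $Q'$ on $\M\times\ol L\g$. By \eqref{eq:I},
\[ \la Q'\xi,\zeta\ra\sim\omega(\az\xi,J\az\zeta)\sim\la\partial_\mu\xi,I\zeta\ra=-\la\xi,QI^2\zeta\ra\sim\la Q\xi,\zeta\ra.\]
Thus $C=Q^{-1}Q'$ is $Q$-positive with $C\sim1$, and hence $C^{1/2}\sim1$. The map $\mathsf TC^{1/2}\sim\Lambda^{1/2}$ is an equivariant isometry from $(\ol L\g,Q')$ to $(\mathbf L\g,\la\Theta\cdot,\cdot\ra)$. We obtain an equivariant isometry
\[ \mathcal V\cong q^*TM\oplus(\M\times\mathbf L\g)\oplus\ug.\]
Since $J$ has type $\Theta$, and since $\Lambda^{1/2}\Theta J_0\Lambda^{-1/2}\sim\Theta J_0$, it takes $J\oplus j$ to a complex structure $J'\sim0\oplus\Theta J_0\oplus0$.

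A frame $(u,u_0)$ identifies the last two summands isometrically with $\mathsf H$. As $u^{-1}\Theta J_0u\sim\theta_0J_0$, it takes $J'$ to a structure equivalent to $0\oplus J_{\mathsf H}$. For a smooth frame, the difference is smooth in the Hilbert--Schmidt norm. By (S2), we get a continuous factorization
\[ \Sz_{\mathcal V}\cong\Sz_{q^*TM}\otimes\Sz_{\mathsf H}\]
with a finite rank spinor module over $\Cl(q^*TM)$. By (S1), changing the frame by $k\in\Gamma$ conjugates the resulting action of $\mathbb K(\Sz_{\mathsf H})$ by an implementer of $k$. So the pull-back of $\mathcal R\times_\Gamma\mathbb K(\Sz_{\mathsf H})$ acts on $\Sz_{\mathcal V}$, independently of the frame, and therefore equivariantly. Passing to the quotient by $\Omega G$ gives the $H$-equivariant Morita bimodule
\[ \Cl(TM)\ \circlearrowright\ \Sz_{\mathcal V}/\Omega G\ \circlearrowleft\ (\Phi_M,\theta)^*\Asp.\]

Any two choices of $\theta$ are joined by a smooth equivariant homotopy. The formulas in Proposition \ref{prop:type} give a corresponding smooth family of complex structures. Its end points can be joined to any given structures of the same types, by Lemma \ref{lem:polar}. Applying the construction above to these families proves the last assertion.
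\end{proof}

\begin{remark}
For a positive metric, $\X$ is a point and $\mathcal R$ has a canonical section. We then obtain a spinor module over $\Cl(q^*TM)$, equivariant for a central extension of $\G_H$. In contrast to \cite[Theorem 5.4]{LMS}, the group need not be simply connected. The reason is that we let it act on both copies of $\g$, so that $j$ is invariant.
\end{remark}

\begin{remark}
Let $K\subseteq G$ be a compact connected subgroup fixing $\theta_0$. For $K$-connections $\mu$ we have $\Theta(\mu,\theta_0)=\theta_0$. So over $K\times\{\theta_0\}$, the bundle $\Asp$ is associated to the path fibration of $K$ by the projective representation $\Sz_{\mathsf H}=\Sz_+\otimes\Sz_-^*$. Here $\Sz_\pm$ is the spinor module of $\mathbf L\g_\pm\oplus\g_\pm$ for the complex structure $J_0+j$. This is the description given in the introduction. If $G$ is complex semisimple and $K$ is a compact real form, then $\g_+\cong\g_-$ as $K$-modules, and the two contributions cancel.
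\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Spaces of finite type}
\begin{example}
A coadjoint orbit $\mathcal O=LG.\mu$, with the form $\omega(\xi_{\mathcal O},\zeta_{\mathcal O})=\la\partial_\mu\xi,\zeta\ra$, has finite type, and $M$ is the conjugacy class of the holonomy. Let $G$ be connected semisimple with finite center. By Theorem \ref{th:B}, $\mathcal O$ has an $LG$-equivariant spinor bundle if and only if the centralizer of the holonomy is compact. For $\mu=0$, and for every $\M$ such that $M$ has a $G$-fixed point, a $\G_H$-equivariant spinor bundle exists if and only if $H$ is compact. So the equivariance that Theorem \ref{th:B}(a) provides for all $\M$ cannot be extended to any non-compact $H$.
\end{example}

\begin{example}
Let $G=\R$, and let $N$ be a finite-dimensional Hamiltonian $\R$-manifold. Put $\M=(LG.0)\times N$, where a loop $\lambda$ acts on $N$ through $\int\lambda\,dt$, with moment map $\mu+\Phi_N$. Then $M=N$. For $N=\R^2$ with a hyperbolic linear flow, Theorem \ref{th:C} gives an invariant compatible polarization, but no invariant compatible complex structure. For $N=\R^2$ with the rotation flow, such a structure exists although the action is not proper. So the hypothesis on $\Ad$ in Theorem \ref{th:B}(b) is needed.
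\end{example}

\subsection{Spaces of infinite type}
For a coadjoint orbit $\mathcal O$ and a weakly symplectic manifold $N$ with the trivial action, $\mathcal O\times N$ is a Hamiltonian $LG$-space. This gives the following counterexamples for every $G$.

\begin{example}[No natural polarization]
Let $N=\ell^2\oplus\ell^2$ with its standard form. The map $(x,y)\mapsto(2x,y/2)$ defines an automorphism of the Hamiltonian space $\mathcal O\times N$. At a fixed point, its derivative has $2$ in its essential spectrum. A symplectic operator preserving a compatible polarization is orthogonal modulo compact operators. So no compatible polarization is preserved by all automorphisms.
\end{example}

\begin{example}[Banach manifolds]
Let $N=\ell^p\oplus(\ell^p)^*$ with $1<p<\infty$ and $p\ne2$. Suppose that a bounded map from $N$ to a Hilbert space pulls back a bounded form to $\omega$. As $\omega$ is strongly symplectic, the map is bounded below, so $N$ is isomorphic to a Hilbert space, which is false. Thus Theorem \ref{th:A} does not extend to Banach manifolds.
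\end{example}

\begin{example}[No smooth structure]
We adapt Motzkin's argument \cite{Mo} for the non-negative sextic
\[ f(x)=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2.\]
On $N=T^*\R^3\times\ell^2\times\ell^2$, consider the weakly symplectic form
\[ \omega=d\Big(\sum_iy_i\,dx_i+\sum_n\big(f(x)+\tfrac1n\big)\,p_n\,dq_n\Big).\]
Along $y=p=q=0$, the vector $\partial/\partial p_n$ has squared norm $f(x)+\frac1n$ in $\ol TN$. Suppose $\ol TN$ has a smooth structure for which $TN\to\ol TN$ is smooth. In a local trivialization near $x=0$, these vectors become maps $v_n(x)$ to a Hilbert space. Their derivatives up to order four are bounded uniformly in $n$, and $|v_n|^2$ is uniformly comparable to $f+\frac1n$.

Pass to a subsequence along which the Gram matrix of the Taylor coefficients of order $\le3$ converges. We obtain a polynomial map $P$ of degree $\le3$, with values in a Euclidean space, such that
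\[ c\sqrt f-C|x|^4\le|P|\le C\sqrt f+C|x|^4\]
near $0$. So $P$ is a homogeneous cubic, and by scaling, $|P|^2$ is comparable to $f$ everywhere. Comparing Newton polygons, each component of $P$ is a combination of $x_1^2x_2$, $x_1x_2^2$, $x_1x_2x_3$ and $x_3^3$. It vanishes at the four zeros $(\pm1,\pm1,1)$ of $f$, and is therefore zero. This is a contradiction. Hence the first part of Theorem \ref{th:A} does not hold for smooth bundles.
\end{example}

\appendix
\section{Sobolev estimates}\label{app:sob}
\begin{proof}[Proof of Lemma \ref{lem:HS}]
Let $\Lambda_n=(1+4\pi^2n^2)^{1/2}$. In orthonormal Fourier bases, the $(l,n)$ entry of each of the operators is bounded by
\[ c_{l-n}\,(\Lambda_l\Lambda_n)^{-1/2},\]
where $c_k=|\hat\nu(k)|$ for the first operator, and $c_k=2\Lambda_k|\hat f(k)|$ for the others. For $[\Lambda^{1/2},f]$ this follows from $|\Lambda_l^{1/2}-\Lambda_n^{1/2}|\le\Lambda_{l-n}\Lambda_l^{-1/2}$. For $[J_0,f]$ the entry vanishes unless $\on{sign}l\ne\on{sign}n$, and in that case $\Lambda_l,\Lambda_n\le\Lambda_{l-n}$. Since $s>\frac12$,
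\[ \sum_n(\Lambda_{n+k}\Lambda_n)^{-1}\le C\Lambda_k^{-1}\log(1+\Lambda_k)\le C_s\Lambda_k^{2s-2}.\]
So the squared Hilbert--Schmidt norm is at most a constant times $\sum_k\Lambda_k^{2s-2}c_k^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hol}]
See also \cite{AMM,CGM}. On based paths over a compact interval, the map $\gamma\mapsto\gamma^{-1}\partial\gamma$ is smooth and injective. Its differential is $\partial$ conjugated by $\Ad_\gamma$, which is invertible. So the map is a diffeomorphism onto an open set containing $0$.

For surjectivity, it suffices to solve the equation near each point $t_0$, since local solutions agree up to left translation. Suppose $s<1$, and let $\chi$ be a bump function equal to $1$ near $0$. Then $\chi((t-t_0)/\varepsilon)\mu\to0$ in class $s-1$ as $\varepsilon\to0$. Indeed, this is clear for smooth $\mu$, and the cut-offs are uniformly bounded multipliers in class $r$ for $|r|<\frac12$. So the cut-off connection lies in the image for small $\varepsilon$. For $s\ge1$, solve the equation for a smaller exponent, and use $\partial\gamma=\gamma\mu$ to gain regularity.

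The first formula in \eqref{eq:gauge} follows from uniqueness, and the second from the product rule. If $\mu$ and $\mu'$ have the same holonomy, then $\gamma_{\mu'}^{-1}\gamma_\mu$ is the unique based loop taking $\mu$ to $\mu'$. Local sections of the holonomy map are given by smooth families of paths that are constant near their end points.
\end{proof}

\section{Averaging over proper actions}\label{app:av}
\begin{proof}[Proof of Lemma \ref{lem:av}]
Choose a smooth metric $g$ on the bundle. Choose smooth functions $f_1,f_2,\ldots\ge0$ on $M$ without common zeros, each supported in an open set $U$ as in the definition of properness. Using a right-invariant Haar measure on $H$, put
\[ \phi_i=\int_Hk^*f_i\,dk,\qquad g_i=\int_Hk^*(f_ig)\,dk.\]
Locally on $M$, each integral extends over a compact subset of $H$. So $\phi_i$ and $g_i$ are smooth and invariant, and $g_i\ge0$ is a metric wherever $\phi_i>0$. Let $\chi\in C^\infty(\R)$ be positive on $(-\infty,1)$ and zero elsewhere. The sum
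\[ \sum_i\Big(\prod_{j<i}\chi(i\phi_j)\Big)\,g_i\]
is locally finite, since near every point some $\phi_j$ has a positive lower bound. At each point, the term with the least $i$ such that $\phi_i>0$ is a metric. So the sum is a smooth invariant Riemannian metric.
\end{proof}

\end{document}
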